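\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\sln}{\mathfrak{sl}(n)}
\newcommand{\slt}{\mathfrak{sl}(3)}
\newcommand{\R}{\mathfrak R}
\newcommand{\M}{\mathcal M}
\newcommand{\Or}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\ts}{\otimes}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\YB}{YB}

\begin{document}

\title[Quantization of boundary $r$-matrices]
{Quantization of all boundary solutions of the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

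\begin{abstract}
We prove that a skew classical $r$-matrix for $\mathfrak{gl}(n)$ has a boundary quantization, in the sense of Gerstenhaber and Giaquinto, if and only if it is a boundary solution. The quantization can be chosen to be an exponential polynomial in the parameter. On the boundary of a single Belavin--Drinfel'd orbit it can be chosen to be a polynomial, lying on the boundary of the orbit of the corresponding GGS matrix. We also prove the Gerstenhaber--Giaquinto conjecture that the $r$-matrix of every Frobenius maximal parabolic subalgebra of $\sln$ is a limit of generalized Cremmer--Gervais solutions, and we quantize it by a closed formula. Up to automorphism, exactly two $r$-matrices in $\slt\wedge\slt$ are not boundary solutions.
\end{abstract}

\maketitle

\section{Introduction}

Gerstenhaber and Giaquinto call a solution of the classical \cite{GG1} or quantum \cite{GG2} Yang--Baxter equation a \emph{boundary} solution if it is a limit of solutions of the corresponding modified equation. In \cite{GG2} they ask whether an $r$-matrix on the boundary of a classical orbit always has a quantization on the boundary of the quantum orbit. They show that it does for the Drinfel'd--Jimbo orbit, for certain unipotent degenerations of its multiparameter versions, and for some examples in $\slt$. Endelman and Hodges \cite{EH} added the $r$-matrix carried by the first maximal parabolic subalgebra of $\sln$. The theorem of Etingof and Kazhdan \cite{EK1} quantizes every $r$-matrix, but only formally and without reference to the boundary.

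On the classical side, it was conjectured in \cite{GG1} that for $i$ prime to $n$ the $r$-matrix carried by the $i$th maximal parabolic subalgebra lies on the boundary of a generalized Cremmer--Gervais orbit. This was proved there for $i=1,n-1$ and $(i,n)=(2,5)$. Johnson \cite{J1,J2} proved it for $n\equiv\pm1\pmod i$ and for $(i,n)=(5,12)$.

Here we settle both problems for all $n$. Section 2 compares the classical and quantum equations near the identity, following \cite{EK2,EE}, and identifies the Etingof--Kazhdan quantization of a modified solution with the explicit matrix of Gerstenhaber, Giaquinto and Schack (GGS). Section 3 answers the question on orbits for every Belavin--Drinfel'd solution (Theorem \ref{orbit}). It then proves our main result, Theorem \ref{main}: an $r$-matrix has a boundary quantization exactly when it is a boundary solution, and it then has one defined for all complex values of the parameter. Section 4 proves the parabolic conjecture, and shows in addition that in any simple Lie algebra every $r$-matrix carried by an intersection of two parabolic subalgebras is a boundary solution. Section 5 decides which of the solutions in three dimensions are boundary solutions, a question left open in \cite{GG2}.

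For the multiparameter and generalized Cremmer--Gervais families we give a single closed formula valid on the whole boundary (Theorem \ref{formula}). For the other families our quantization involves finitely many terms of the Etingof--Kazhdan series, and is only as explicit as these are.

\section{The Yang--Baxter equations near the identity}

We work over $\C$. Let $V=\C^n$ with $n\ge2$, let $G=GL(n)$ and $\g=\mathfrak{gl}(n)$, and let $H$, $\h$ and $\mathfrak b_\pm$ be the diagonal torus, its Lie algebra and the two triangular subalgebras. The group $G$ acts on tensors by conjugation. Write $a\wedge b=a\ts b-b\ts a$, let $P$ be the flip of $V\ts V$, and set
\begin{align*}
\CYB(r)&=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}],\\
\YB(R)&=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}.
\end{align*}
For $r\in\wedge^2\g$ one has $\CYB(r+cP)=\CYB(r)+c^2\CYB(P)$. If this vanishes, we call $r$ an \emph{$r$-matrix} when $c=0$ and a \emph{modified solution} when $c\neq0$. In both cases $c^2=\kappa(r)$ for a fixed $G$-invariant quadratic form $\kappa$. Let $\M$ be the cone of modified solutions. A \emph{boundary $r$-matrix} is an $r$-matrix in $\overline{\M}$. Projection to $\sln$ preserves $\M$, so for $r\in\wedge^2\sln$ this is the notion of \cite{GG1}. The \emph{carrier} of $r$ is the span of its tensor factors.

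Let $\R'$ be the set of unitary $R$ (that is, $R_{21}R=I$) which satisfy the modified equation
$$\YB(R)=\lambda D(R),\qquad D(R)=P_{13}(P_{12}R_{12}-P_{23}R_{23}),$$
for some $\lambda\ne0$. For unitary $R$, expanding the braid relation for $PR+\mu$ gives
\begin{equation}\label{shift}
\YB(R+\mu P)=\YB(R)-\mu^2D(R).
\end{equation}
Thus $R\in\R'$ exactly when $\YB(R+\mu P)=0$ for some $\mu\ne0$. A \emph{boundary $R$-matrix} is an element of $\overline{\R'}-\R'$. Equivalently, it is an $R\in\overline{\R'}$ with $\YB(R)=0$, other than $\pm P$. The last two are isolated among unitary matrices and will play no role. A \emph{boundary quantization} of $r$ is a formal series $R(t)=I+tr+\cdots$ which satisfies $\YB(R(t))=0$ and every polynomial equation of $\overline{\R'}$.

\begin{rem}
All the constructions of \cite{GG2} use unitary modified solutions, although the definition given there does not require this. The requirement is needed: by \eqref{shift}, every unitary solution of $\YB(R)=0$ is the limit of the non-unitary modified solutions $R+\mu P$.
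\end{rem}

We recall the Belavin--Drinfel'd classification \cite{BD} in the conventions of \cite[\S1]{Sch}. Let $\Gamma=\{\alpha_1,\dots,\alpha_{n-1}\}$ be the simple roots. A \emph{triple} is an isometry $T:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ with no periodic point. Extend $T$ additively to the positive roots spanned by $\Gamma_1$, and write $\alpha\prec\alpha'$ if $\alpha'=T^k\alpha$ with $k>0$. Put $\gamma=\frac12\sum_{i<j}e_{ji}\wedge e_{ij}$. Every skew $r$ with $\CYB(r+P/2)=0$ is conjugate to a solution
$$r_{T,s}=\gamma+s+\sum_{\alpha\prec\alpha'}\pm\, e_{-\alpha}\wedge e_{\alpha'},$$
where $s$ ranges over an affine subspace of $\wedge^2\h$ determined by $T$. For $T=\emptyset$ it is all of $\wedge^2\h$. With $q=e^{t/2}$ and $P^0=\sum e_{ii}\ts e_{ii}$, the GGS matrix \cite{GGS} is
\begin{multline*}
\widehat R_{T,s}(t)=q^{s}\Bigl(q^{P^0}+(q-q^{-1})\sum_{i<j}e_{ji}\ts e_{ij}\\
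+(q-q^{-1})\sum_{\alpha\prec\alpha'}\pm\bigl(q^{-k_{\alpha\alpha'}}e_{-\alpha}\ts e_{\alpha'}-q^{k_{\alpha\alpha'}}e_{\alpha'}\ts e_{-\alpha}\bigr)\Bigr)q^{s}.
\end{multline*}
The exponents $k_{\alpha\alpha'}$ are those for which $\widehat R_{T,s}\equiv\exp t(r_{T,s}+P/2)$ modulo $t^3$. Schedler \cite{Sch}, building on \cite{ESS}, proved that $\YB(\widehat R_{T,s})=0$ and $(P\widehat R_{T,s}-q)(P\widehat R_{T,s}+q^{-1})=0$. Hence the equation
$$\widehat R_{T,s}(t)=\cosh(t/2)\,R_{T,s}(t)+\sinh(t/2)\,P$$
defines a unitary matrix $R_{T,s}(t)=I+tr_{T,s}+\cdots$, which lies in $\R'$ when $\sinh t\ne0$.

We shall use three simple facts. Let $m(a\ts b)=ab$, and let $\pi:\wedge^2\g\to\wedge^2\g/\!/G$ be the quotient map. A one-parameter subgroup $\nu$ \emph{contracts} $x$ to $y$ if $\nu(\ep)\cdot x\to y$ as $\ep\to0$.
\begin{enumerate}
\item[(a)] If $\alpha\prec\alpha'$ then $\alpha$ and $\alpha'$ are distinct and have the same height. So $m(r_{T,s})=\diag\bigl(j-\frac{n+1}2\bigr)$, and this regular element stabilizes $r_{T,s}$. The stabilizer of $r_{T,s}$ in $\g$ commutes with it, and therefore equals $\h_T=\{x\in\h:\alpha(x)=(T\alpha)(x)\text{ for }\alpha\in\Gamma_1\}$. Note that $\h_T$ also stabilizes $R_{T,s}$.
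\item[(b)] There is a one-parameter subgroup of $H$ on which every $T\alpha-\alpha$ is positive. It contracts $r_{T,s}$ to $r_{\emptyset,s}$ and $R_{T,s}$ to $R_{\emptyset,s}$.
\item[(c)] The map $\pi$ is finite on the vector space $\mathcal S=\C\gamma\oplus\wedge^2\h$. Indeed, $\kappa$ and the traces of the powers of $r$ on $V\ts V$ are homogeneous invariants whose only common zero on $\mathcal S$ is $0$.
\end{enumerate}

Consider now the affine schemes
\begin{align*}
X&=\{(r,c)\in\wedge^2\g\times\C:\ \CYB(r+cP)=0\},\\
Y&=\{(R,\mu):\ R_{21}R=I,\ \YB(R+\mu P)=0\}.
\end{align*}
The following is an adaptation of the dequantization argument of Enriquez and Etingof \cite[\S3]{EE}.

\begin{thm}\label{formal}
There is a series $Q(r,c)=I+r+\sum_{k\ge2}Q_k(r,c)$, with each $Q_k$ a $G$-equivariant homogeneous polynomial map of degree $k$, such that $F(r,c)=(Q(r,c),\tanh c)$ is an isomorphism from the completion of $X$ at $(0,0)$ to the completion of $Y$ at $(I,0)$.
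\end{thm}

\begin{proof}
By \cite[Theorem 1.2(iii) and \S1.4]{EK2} there is a universal series $J(\rho)=I+\rho/2+\cdots$, whose term of degree $k$ is built by multiplying the tensor factors of $k$ copies of $\rho$, with the following property. If $\rho$ has entries in the maximal ideal of a complete local $\C$-algebra and $\CYB(\rho)=0$, then $J_{21}^{-1}e^{(\rho+\rho_{21})/2}J$ satisfies the quantum Yang--Baxter equation. Take $\rho=r+cP$ and $Q=J_{21}^{-1}J$. Since $J_{21}^{-1}PJ=P$,
$$J_{21}^{-1}e^{cP}J=\cosh(c)\,Q+\sinh(c)\,P.$$

The series $Q$ is unitary identically in $(r,c)$. The unitary matrices form a smooth scheme with tangent space $\wedge^2\g$ at $I$. So $F$ is an isomorphism of the two smooth ambient formal schemes, and it remains to compare ideals. The ideal $\mathcal I$ of $X$ is generated by the entries $x_l$ of $\CYB(r+cP)$, which are quadratic forms. The corresponding entries $y_l$ of $\YB(Q+\tanh(c)P)$ lie in $\mathcal I$ by the property just quoted. If $\mathfrak m$ is the maximal ideal, then $y_l-x_l\in\mathcal I\cap\mathfrak m^3=\mathfrak m\mathcal I$. By Nakayama's lemma the $y_l$ generate $\mathcal I$.
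\end{proof}

Next we identify $Q$ on the modified solutions. Related uniqueness statements for quantum groups, up to a weaker equivalence, are discussed in \cite{KKPS}. We need to know that the parameter $s$ is matched exactly.

\begin{thm}\label{ggs}
For every $(T,s)$ there is a $g(t)\in G(\C[[t]])$ such that
$$R_{T,s}(t)=g(t)\cdot Q(tr_{T,s},t/2).$$
For $T=\emptyset$ one may take $g(t)=1$.
\end{thm}

\begin{proof}
Suppose first that $T=\emptyset$. Each coefficient of either side is polynomial in $s$. So we may assume that $\rho=r_{\emptyset,s}+P/2$ is non-degenerate as an element of $\g_+\ts\g_-$, where $\g_\pm=\mathfrak b_\mp$.

We recall the construction in \cite[\S\S2--5]{EK1}. The space $\mathfrak d=\g_+\oplus\g_-$ is a Manin triple with canonical element $\rho$ and Casimir element $\Omega$, and the sum map $\mathfrak d\to\g$ is a homomorphism. The matrix
$$\widehat Q=\cosh(t/2)\,Q(tr_{\emptyset,s},t/2)+\sinh(t/2)\,P$$
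is the image of $\mathcal R=J_{21}^{-1}e^{t\Omega/2}J\in U(\mathfrak d)^{\ts2}[[t]]$. Moreover $\mathcal R\in U_+\ts U_-$ for certain subalgebras $U_\pm$, linearly isomorphic to $U(\g_\pm)[[t]]$. To describe $U_+$, let $M_\pm$ be the $\mathfrak d$-module induced from the trivial $\g_\pm$-module $\C1_\pm$, and let $i_+:M_+\to M_+\ts M_+$ be the coproduct. Then $U_+$ consists of the endomorphisms $(1\ts x)(i_+\ts1)$ of $M_+\ts M_-\cong U(\mathfrak d)$, for $x:M_+\ts M_-\to M_-$, composition being taken in the Drinfel'd category. The description of $U_-$ is symmetric. All of this is $H$-equivariant.

Let $\h_\pm\subset\g_\pm$ be the two copies of $\h$. An element $z\in\h_+$ is orthogonal to $[\g_-,\g_-]$, so it normalizes $\g_-$. Hence there is an endomorphism $\zeta$ of $M_-$ with $\zeta(1_-)=z1_-$. Take $x$ to be the counit of $M_+$ tensored with $\zeta$. The resulting element of $U_+$ is $1\ts\zeta$, which sends $1_+\ts1_-$ to $z(1_+\ts1_-)$. Thus $\h_+\subset U_+$, and likewise $\h_-\subset U_-$. Reduction modulo $t$ now shows that the weight zero part of $U_\pm$ is $U(\h_\pm)[[t]]$. Therefore $\mathcal R$ is the sum of an element $\mathcal R_0\in(U(\h_+)\ts U(\h_-))[[t]]$ and of terms whose first factor has negative weight and whose second factor has the opposite weight.

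Let $v,w$ be highest weight vectors of Verma modules for $\mathfrak d$, with $\h_-v=0$ and $\h_+w=0$ but otherwise arbitrary. Every $H$-invariant element of $U(\mathfrak d)^{\ts2}$ acts on $v\ts w$ by a scalar. On this vector $\mathcal R$ acts as $\mathcal R_0$, the element $\mathcal R_{21}$ acts as $1$, and $\Omega$ acts as the component $\rho_0\in\h_+\ts\h_-$ of $\rho$. Since $\mathcal R_{21}\mathcal R=J^{-1}e^{t\Omega}J$, we get $\mathcal R_0=e^{t\rho_0}$. It follows that
$$\widehat Q=e^{t(s+P^0/2)}+\sum_{i<j}x_{ij}\,e_{ji}\ts e_{ij}$$
for some $x_{ij}\in\C[[t]]$. Here $x_{ij}$ is the trace of $P\widehat Q$ on the two-dimensional weight space indexed by $\{i,j\}$. On that space $PQ$ is an involution congruent to $P$, so it has trace zero, and $x_{ij}=2\sinh(t/2)$. Hence $\widehat Q=\widehat R_{\emptyset,s}$.

For general $T$, write $F^{-1}(R_{T,s}(t),\tanh(t/2))=(t\,r(t),t/2)$. Then $r(0)=r_{T,s}$ and $\CYB(r(t)+P/2)=0$. By equivariance, $\h_T$ stabilizes $r(t)$. By (b) and the case just treated, $r(t)$ is contracted to $r_{\emptyset,s}$ coefficient by coefficient. So $r(t)$ is an arc in
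$$Z=\{r:\ \CYB(r+P/2)=0,\ \pi(r)=\pi(r_{\emptyset,s})\}.$$
By (b) and (c), $Z$ is a finite union of $G$-orbits. The generic point of the arc lies in one of them, say $O$, and $r_{T,s}\in\overline O$. By (a),
$$\dim O\le n^2-\dim\h_T=\dim G\cdot r_{T,s}.$$
Hence $O=G\cdot r_{T,s}$, and the whole arc lies in $O$. Since $G\to O$ is smooth, $r(t)=g(t)\cdot r_{T,s}$ for some $g(t)\in G(\C[[t]])$. Now apply $F$.
\end{proof}

\section{Construction of boundary quantizations}

Call $a\in\wedge^2\g$ \emph{null} if some one-parameter subgroup contracts it to $0$. Then $Q_k(a,0)$ involves only weights $\ge k$ for that subgroup, and so vanishes for large $k$. Thus $Q(ta,0)$ is a polynomial in $t$ whenever $a$ is null.

For $r_0=r_{T,s}$ and $R_0=R_{T,s}$, set
$$\Or_{r_0}=\{\ep\, g\cdot r_0:\ g\in G,\ \ep\neq0\},\qquad
\Or_{R_0}=\{g\cdot R_0(t):\ g\in G,\ \sinh t\ne0\}.$$
The next theorem answers the question posed in \cite[\S3]{GG2}, the quantization of $r_0$ being the GGS matrix.

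\begin{thm}\label{orbit}
Let $r$ be any $r$-matrix in $\overline{\Or}_{r_0}$. Then $Q(tr,0)=I+tr+\cdots$ is a polynomial in $t$, and all its values are boundary $R$-matrices lying in $\overline{\Or}_{R_0}-\Or_{R_0}$.
\end{thm}

\begin{proof}
Write $r=\lim\ep_jg_j\cdot r_0$. Since $\kappa(r)=0$, we have $\ep_j\to0$. So every homogeneous invariant of positive degree vanishes at $r$, and $r$ is null by the Hilbert--Mumford criterion. Hence $Q(tr,0)$ is a polynomial. It satisfies the quantum Yang--Baxter equation by Theorem \ref{formal}, so its values are not in $\R'$.

Let $f$ be a polynomial vanishing on $\Or_{R_0}$. Then $f(g\cdot R_0(t))=0$ identically in $g$ and $t$, and hence also for $g\in G(\C[[t]])$. Theorem \ref{ggs}, with $t$ replaced by $\ep_jt$, gives
$$f\bigl(Q(t\ep_jg_j\cdot r_0,\ t\ep_j/2)\bigr)=0 .$$
Letting $j\to\infty$ in each coefficient, we obtain $f(Q(tr,0))=0$.
\end{proof}

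A general boundary $r$-matrix need not be null, as the elements of $\wedge^2\h$ show. We therefore split off a semisimple part, using a slice of Kuranishi type. In the lemma, ``solution'' means either an $r$-matrix or a modified solution.

\begin{lem}\label{slice}
Let $\beta\in\wedge^2\h$ have carrier $\mathfrak t$. Every solution $r$ sufficiently near $\beta$ is conjugate to $\beta+a(r)$, where $a(r)$ is $\mathfrak t$-invariant, depends continuously on $r$, and satisfies $\CYB(a(r))=\CYB(r)$. If $\nu$ contracts a solution $r$ to $\beta$, then $\nu$ contracts $a(\nu(\ep)\cdot r)$ to $0$ for all small $\ep\ne0$.
\end{lem}

\begin{proof}
Recall that $\CYB(r)$ is a fixed multiple of the Schouten bracket $[r,r]$. Write $\wedge^k\g=A^k\oplus B^k$, where $A^k$ is the space of $\mathfrak t$-invariants and $B^k$ is the sum of the other $\mathfrak t$-weight spaces. On the space of weight $\chi$, the operator $d=[\beta,\,\cdot\,]$ is, up to sign, exterior multiplication by $(\chi\ts1)\beta$. This vector is non-zero when $\chi\ne0$. So $d$ kills each $A^k$, and $0\to B^1\to B^2\to B^3$ is exact.

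Choose a complement $C$ to $dB^1$ in $B^2$. Then $d$ is injective on $C$, and
$$B^1\times A^2\times C\to\wedge^2\g,\qquad (x,a,y)\mapsto e^{\ad x}(\beta+a+y),$$
is a holomorphic chart near $\beta$. If the point $(x,a,y)$ is a solution, then the Schouten square of $\beta+a+y$ is $G$-invariant. Its component in $B^3$ therefore vanishes:
$$2\,dy+2[a,y]+[y,y]_{B}=0.$$
This gives $\|y\|\le K(\|a\|+\|y\|)\|y\|$ for a constant $K$, so $y=0$ once the chart is small enough. Let $a(r)$ be the coordinate $a$. Since $[\beta+a,\beta+a]=[a,a]$, the first assertion follows.

A subgroup $\nu$ as in the statement fixes $\beta$, and hence normalizes $\mathfrak t$. Being connected, it fixes the weights of $\mathfrak t$ on $V$ and so centralizes $\mathfrak t$. It therefore preserves $B^1$ and $A^2$. By uniqueness of coordinates, $\nu(\ep)^{-1}\cdot a(\nu(\ep)\cdot r)$ is locally constant, hence constant, on a small punctured disc. As $a(\nu(\ep)\cdot r)\to0$, the second assertion follows.
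\end{proof}

\begin{thm}\label{main}
For an $r$-matrix $r\in\g\wedge\g$ the following are equivalent.
\begin{enumerate}
\item $r$ is a boundary $r$-matrix.
\item $r$ has a boundary quantization.
\item After conjugation, $r=\beta+a$ with $\beta\in\wedge^2\h$ and $a$ null, and the exponential polynomial
$$R(t)=e^{t\beta/2}\,Q(ta,0)\,e^{t\beta/2}=I+tr+\cdots$$
is a boundary $R$-matrix for every $t\in\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2).

Assume (1). By (b), $\pi(\M)\subset\pi(\mathcal S)$, and this set is closed by (c). So $\pi(r)=\pi(\beta)$ for some $\beta\in\mathcal S$. Since $\kappa(\beta)=\kappa(r)=0$, we have $\beta\in\wedge^2\h$. The orbit of $\beta$ is closed, because $\beta$ is fixed by a maximal torus. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{K}, a conjugate of $r$ is contracted to $\beta$. After a further conjugation we may therefore assume that Lemma \ref{slice} applies to $r$ and that $a=a(r)$ is null. Write $r=\lim r_j$ with $r_j\in\M$, and put $a_j=a(r_j)$. Then $a_j\to a$, and $\CYB(a_j+c_jP)=0$ with $0\ne c_j\to0$. Set
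$$R_j(t)=e^{t\beta/2}\,Q(ta_j,tc_j)\,e^{t\beta/2}.$$

The operation $R\mapsto e^{t\beta/2}Re^{t\beta/2}$ preserves unitarity and fixes $P$. It also carries $\mathfrak t$-invariant solutions of the quantum Yang--Baxter equation to solutions \cite{Re}. The series $Q(ta_j,tc_j)$ and $Q(ta,0)$ are $\mathfrak t$-invariant by equivariance. Hence $(R_j(t),\tanh tc_j)$ and $(R(t),0)$ are $\C[[t]]$-points of $Y$.

If a polynomial $f$ vanishes on $\R'$, then $\mu f$ is nilpotent in the coordinate ring of $Y$. Since $\tanh tc_j\ne0$, it follows that $f(R_j(t))=0$. In the limit $f(R(t))=0$ as a power series, and hence as an entire function. This proves (3).

Finally, let $R(t)$ be a boundary quantization of $r$, and let $p$ be a homogeneous polynomial vanishing on $\M$. We must show that $p(r)=0$. On $X$ we have $c^Np^N=0$ for some $N$. Let $\mathcal K$ be the annihilator of $\mu^N$ in the coordinate ring of $Y$. Completion is flat, so $p^N\circ F^{-1}$ lies in the ideal generated by $\mathcal K$.

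We claim that every $k\in\mathcal K$ vanishes on the arc $(R(t),0)$. Since $D(I)\neq0$, the ratio of suitable entries of $\YB(R)$ and $D(R)$ is a rational function $\lambda(R)$ regular at $I$. By \eqref{shift} it equals $\mu^2$ on $Y$. Write $k=k_0(R,\mu^2)+\mu k_1(R,\mu^2)$. Now $k$ vanishes at the points of $Y$ with $\mu\ne0$, and $Y$ is stable under $\mu\mapsto-\mu$. So $k_0(R,\lambda(R))$ vanishes on $\R'$ wherever it is defined, and hence on $R(t)$. As $\lambda(R(t))=0$, the claim follows.

Thus $p$ vanishes on $F^{-1}(R(t),0)=(tr+O(t^2),0)$. The lowest order term gives $p(r)=0$.
\end{proof}

For the two most familiar families the series $Q$ can be dispensed with. Let $0<i<n$ be prime to $n$. The \emph{generalized Cremmer--Gervais triple} has $\Gamma_1=\Gamma-\{\alpha_i\}$ and $T\alpha_j=\alpha_{j-i}$, with indices modulo $n$. These are the only triples with $\#\Gamma_1=n-2$, and each admits a unique $s\in\wedge^2\sln$ \cite[Theorems 2.3 and 2.6]{GG1}. Denote the resulting solution by $r_{CG}(i)$. After the order of the basis of $V$ is reversed, it is the solution attached in \cite{GG1} to the triple $\mathcal T_i$. By \cite[\S1.3]{Sch} all the signs $\pm$ are then $+$, and we have the following formulas.
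\begin{itemize}
\item The coefficient $s_{ab}$ of $e_{aa}\ts e_{bb}$ in $s$ is $\frac12-\frac kn$ if $b\equiv a-ki$ modulo $n$ and $0<k<n$.
\item If $\alpha'=T^k\alpha$, then $e_{-\alpha}\ts e_{\alpha'}$ has coefficient $(q-q^{-1})q^{-2k/n}$ in $\widehat R_{T,s}$, and $e_{\alpha'}\ts e_{-\alpha}$ has coefficient $-(q-q^{-1})q^{2k/n}$.
\end{itemize}

For $\rho=\sum a_l\ts b_l$, let $\rho^\flat$ be the operator $x\mapsto\sum a_lxb_l$ on $\g$; this operator determines $\rho$. Let $L$ be left multiplication by $m(\rho)=\sum a_lb_l$. Define an entire $G$-equivariant map $\E$ from $\g\ts\g$ to itself by
\begin{equation}\label{closed}
\E(\rho)^\flat=\exp(\rho^\flat-L)\,\exp(L).
\end{equation}

\begin{thm}\label{formula}
Let $r$ be an $r$-matrix in the closure of $\bigcup\Or_{r_0}$, where $r_0$ runs over all the $r_{\emptyset,s}$ and all the $r_{CG}(i)$. Then $\E(tr)=I+tr+t^2r^2/2+\cdots$ is a boundary $R$-matrix for every $t\in\C$. If $r$ lies in a single $\overline{\Or}_{r_0}$, then $\E(tr)$ is a polynomial with values in $\overline{\Or}_{R_0}$.
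\end{thm}

\begin{proof}
Let $r_0=r_{T,s}$ be one of these solutions and put $\rho=r_0+P/2$. We first show that $\widehat R_{T,s}(t)=\E(t\rho)$. Define operators on $\g$ by
$$\sigma e_{ab}=(s_{ab}+\tfrac12\delta_{ab})e_{ab},\qquad
N_+e_{ab}=\sum e_{a+p,b+p},\qquad N_-e_{ab}=\sum e_{a-p,b-p}.$$
The first sum is over the $p>0$ such that $\alpha_{a+l}\preceq\alpha_{b+l}$ for all $0\le l<p$. The second is over the $p>0$ such that $\alpha_{b-l}\prec\alpha_{a-l}$ for all $0<l\le p$. In the Cremmer--Gervais case, the power of $T$ relating $\alpha_a$ and $\alpha_b$ in a given direction depends only on $b-a$. The formulas above therefore read, in both cases,
\begin{gather*}
\rho^\flat=\sigma+N_+-N_-,\qquad \widehat R_{T,s}(t)^\flat=e^{t\sigma}U,\\
U=1+(1-e^{-t})N_++(1-e^{t})N_-.
\end{gather*}
The operator $\sigma$ commutes with $N_\pm$ and $L$. We have $N_+N_-=N_-N_+=0$, because $\alpha\preceq\alpha'$ and $\alpha'\prec\alpha$ are incompatible. Finally $Le_{ab}=(a-\frac12)e_{ab}$, and a jump of length $p$ splits into two jumps in $p-1$ ways, so
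$$[L,N_\pm]=\pm(N_\pm+N_\pm^2).$$
These relations give
$$(N_+-N_-)U-[L,U]=e^{-t}N_+-e^tN_-=dU/dt.$$
Thus $\widehat R_{T,s}(t)^\flat$ solves $dW/dt=(\rho^\flat-L)W+WL$ with $W(0)=1$, as does $\E(t\rho)^\flat$.

Now write $r=\lim\ep_jg_j\cdot r_{T_j,s_j}$, where necessarily $\ep_j\to0$. By continuity,
$$\E(tr)=\lim g_j\cdot\widehat R_{T_j,s_j}(\ep_jt)=\lim g_j\cdot R_{T_j,s_j}(\ep_jt).$$
The first limit shows that $\YB(\E(tr))=0$ and gives the term of order two. The second shows that $\E(tr)$ lies in the required closure. If $r\in\overline{\Or}_{r_0}$ then $r$ is null, and the series terminates for the same reason as before.
\end{proof}

\section{Boundary solutions with parabolic carrier}

In this section $\s$ is a simple Lie algebra with a non-degenerate invariant form $(\ ,\ )$, and elements of $\s\wedge\s$ are viewed as skew operators on $\s$. The modified solutions are the non-zero multiples of the solutions of
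\begin{equation}\label{mcybe}
[ru,rv]-r([ru,v]+[u,rv])=-\tfrac14[u,v].
\end{equation}
Give $\s\oplus\s$ the form $(x,x')-(y,y')$. As is well known, a Lagrangian subspace transversal to the diagonal equals $\{(rv+v/2,\,rv-v/2):v\in\s\}$ for a unique skew $r$, and it is a subalgebra exactly when \eqref{mcybe} holds. We obtain boundary solutions by moving a Lagrangian subalgebra into non-transversal position. This was suggested by the constructions of $r$-matrices with spectral parameter from cuspidal and nodal cubic curves in \cite{BH,BGS}.

\begin{thm}\label{seaweed}
Every $r$-matrix in $\s\wedge\s$ whose carrier is an intersection of two parabolic subalgebras is a boundary solution.
\end{thm}

\begin{proof}
Let $\f=\p\cap\p'$ be the carrier. The formula $\omega(rv,y)=(v,y)$, for $v\in\s$ and $y\in\f$, defines a non-degenerate $2$-cocycle $\omega$ on $\f$.

In a common Cartan subalgebra choose real elements $\zeta$ and $\zeta'$ whose non-negative eigenspaces span $\p$ and $\p'$ respectively. For small $\delta>0$, let $\mathfrak q$ and $\mathfrak q'$ be the parabolic subalgebras defined in the same way by $\zeta+\delta\zeta'$ and $\zeta'+\delta\zeta$. They have a common Levi subalgebra $\mathfrak l$. Since $\f\subset\mathfrak q\subset\p$ and $\f\subset\mathfrak q'\subset\p'$, we have $\mathfrak q\cap\mathfrak q'=\f$. Let $\mathfrak z$ be the center of $\mathfrak l$.

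Every cocycle on $\f$ is cohomologous to one of weight zero for $\zeta+\delta\zeta'$, and such a cocycle is pulled back from $\mathfrak l$. Since $H^2(\mathfrak l)=\wedge^2\mathfrak z^*$, we can write
$$\omega(x,y)=([A,x]+Bx,\,y)\qquad(x,y\in\f).$$
Here $A\in\s$, and $B$ is a skew operator on $\mathfrak z$, extended by zero on $\mathfrak z^\perp$.

Let $\Lambda\subset\mathfrak q\oplus\mathfrak q'$ consist of the pairs with equal components in $\mathfrak l$. Put $\theta_\ep=e^{\ep\ad A}e^{\ep B}$. Since $e^{\ep B}$ restricts to an isometric automorphism of $\mathfrak l$, the space
$$\Lambda_\ep=\{(\theta_\ep x,y):(x,y)\in\Lambda\}$$
is a Lagrangian subalgebra for every $\ep$. It is transversal to the diagonal exactly when the map $\Delta_\ep:\Lambda\to\s$, $\Delta_\ep(x,y)=\theta_\ep x-y$, is invertible.

The kernel of $\Delta_0$ is the diagonal copy of $\f$. Its image is $\f^\perp$, by isotropy and a count of dimensions. Write $\Lambda=\f\oplus\Lambda'$, and let $S_\ep$ act as $\ep^{-1}$ on $\f$ and as $1$ on $\Lambda'$. As $\ep\to0$, the map $\Delta_\ep S_\ep$ tends to
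$$x+l\mapsto[A,x]+Bx+\Delta_0l\qquad(x\in\f,\ l\in\Lambda').$$
This limit is invertible because $\omega$ is non-degenerate. So for small $\ep\neq0$ the subalgebra $\Lambda_\ep$ corresponds to a solution $r_\ep$ of \eqref{mcybe}.

For $v\in\s$, the element $\ep\Delta_\ep^{-1}v=\ep S_\ep(\Delta_\ep S_\ep)^{-1}v$ tends to $(x,x)$, where $x\in\f$ is determined by $\omega(x,y)=(v,y)$ for all $y\in\f$. That is, $x=rv$. The second component of $\Delta_\ep^{-1}v$ is $r_\ep v-v/2$, so $\ep r_\ep\to r$.
\end{proof}

Let $\p_i\subset\sln$ be the standard maximal parabolic subalgebra which does not contain $e_{i+1,i}$. It carries an $r$-matrix exactly when $i$ is prime to $n$; see \cite{GG1}. We can now prove the conjecture stated in the introduction of \cite{GG1}, together with its quantum analogue, which was proved for the original Cremmer--Gervais triple in \cite{EH}.

\begin{thm}\label{parabolic}
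Let $i$ be prime to $n$, and let $r$ be an $r$-matrix with carrier $\p_i$. Then $r\in\overline{\Or}_{r_0}$ for $r_0=r_{CG}(i)$. The matrix $\E(tr)$ given by \eqref{closed} is a polynomial quantization of $r$ with values in $\overline{\Or}_{R_0}-\Or_{R_0}$.
\end{thm}

\begin{proof}
Apply the preceding proof with the trace form and $\mathfrak q=\mathfrak q'=\p_i$. The images of $r_\ep\pm\frac12$ are the two projections of $\Lambda_\ep$, so both are conjugate to $\p_i$.

On the other hand, $r_\ep$ is conjugate to some $r_{T,s}\in\wedge^2\sln$. One of the images of $r_{T,s}\pm\frac12$ is the span of the second tensor factors of $r_{T,s}+\frac12(P-I/n)$. This span lies in the proper parabolic subalgebra generated by the upper triangular matrices and the $e_{-\alpha}$ with $\alpha\in\Gamma_1$. That subalgebra therefore contains a conjugate of $\p_i$, which forces $\Gamma_1=\Gamma-\{\alpha_i\}$. Hence every $r_\ep$ is conjugate to $r_{CG}(i)$, and $r=\lim\ep r_\ep$ lies in $\overline{\Or}_{r_0}$. The last assertion follows from Theorem \ref{formula}.
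\end{proof}

\section{The boundary $r$-matrices in $\slt\wedge\slt$}

Non-boundary $r$-matrices were shown to exist for large $n$ in \cite[Proposition 4.3]{GG1}, by counting dimensions. In fact there is an explicit one as soon as $n\ge3$.

\begin{thm}\label{principal}
Let $n\ge3$ and let $(e,h,f)$ be a principal $\mathfrak{sl}(2)$-triple in $\sln$. Then the $r$-matrix $h\wedge e$ is not a boundary solution.
\end{thm}

\begin{proof}
Suppose that $r_j\to h\wedge e$, where $\CYB(r_j+c_jP)=0$ and $0\ne c_j\to0$. By (a), $m(r_j)$ stabilizes $r_j$ and has the same characteristic polynomial as $2e+c_jh$. Both matrices tend to $2e$. Let $v$ be a cyclic vector for $e$. The map sending $m(r_j)^kv$ to $(2e+c_jh)^kv$, for $0\le k<n$, conjugates the first matrix to the second and tends to the identity. So we may assume that $m(r_j)=2e+c_jh$.

Then $r_j'=c_j^{-1}\exp(c_j^{-1}\ad e)\,r_j$ has weight zero for $h$ and satisfies $\CYB(r'_j+P)=0$. The component of $r_j$ of weight two is $-(\ad e)r_j'$, and it tends to $h\wedge e=-(\ad e)(e\wedge f)$. Under the principal $\mathfrak{sl}(2)$, the space $\g$ is a sum of pairwise non-isomorphic irreducible modules of odd dimension. So $\wedge^2\g$ has no invariants, and $\ad e$ is injective on its zero weight space. Hence $r_j'\to e\wedge f$, and $\CYB(e\wedge f)=-\CYB(P)$. The tensor factors of the left side lie in the principal $\mathfrak{sl}(2)$, while those of the right side span $\sln$. This is impossible for $n\ge3$.
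\end{proof}

The $r$-matrices for $\slt$ were classified by Stolin \cite{St} and written out in \cite[\S4]{GG2}. We use the names given in the latter paper, but the proof below does not rely on either list.

\begin{thm}\label{three}
An $r$-matrix in $\slt\wedge\slt$ is a boundary solution if and only if no automorphism of $\slt$ carries it to either of
\begin{align*}
r(\mathfrak b^{(0)})&=(e_{12}+e_{23})\wedge(2e_{11}-2e_{33}),\\
r'(\mathfrak q_{0,1,-1})&=(e_{22}-e_{33})\wedge e_{23}+e_{12}\wedge e_{13}.
\end{align*}
These two have no boundary quantization. Every boundary solution $r$ has the boundary quantization $\E(tr)$.
\end{thm}

\begin{proof}
Put $\beta_0=(e_{11}-e_{22})\wedge(e_{22}-e_{33})$. Up to conjugacy and scalars, the modified solutions in $\slt\wedge\slt$ are
$$\gamma+b\beta_0\quad(b\in\C),\qquad \gamma+\tfrac16\beta_0+e_{21}\wedge e_{23},\qquad \gamma-\tfrac16\beta_0+e_{32}\wedge e_{12}.$$
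All of them are covered by Theorem \ref{formula}. In view of that theorem and Theorem \ref{main}, only the first assertion needs proof.

Theorem \ref{principal} excludes $r(\mathfrak b^{(0)})$. To exclude the second $r$-matrix, attach to $r=\sum a_l\wedge b_l$ the cubic forms
$$C(\eta)=\sum\det(\eta,a_l\eta,b_l\eta),\qquad C^*(\xi)=\sum\det(\xi,\xi a_l,\xi b_l)$$
on column and row vectors respectively. They depend linearly and $SL(3)$-equivariantly on $r$. For $\gamma+b\beta_0$ they are $(3b-\frac12)\eta_1\eta_2\eta_3$ and $(3b+\frac12)\xi_1\xi_2\xi_3$. For each of the other two modified solutions, one of them vanishes. For $r'(\mathfrak q_{0,1,-1})$ they are
$$C=\eta_1\eta_3^2,\qquad C^*=\xi_1(\xi_1^2+\xi_2^2).$$
In a sequence of modified solutions converging to this $r$-matrix, both forms are eventually non-zero. The factors of $C^*$ are then three points of $\mathbb P(V)$, and $C=0$ is the union of the three lines joining them. Along a subsequence the points converge to three distinct points of the line $\eta_3=0$. All three lines then converge to this line, so the limit of $C$ is a multiple of $\eta_3^3$. This is a contradiction.

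Conversely, let $r$ be any $r$-matrix. The non-solvable subalgebras of $\slt$ of even dimension are $\slt$, the conjugates of $\mathfrak{gl}(2)$, and the maximal parabolic subalgebras. The first two have no non-degenerate $2$-cocycle, and the last are covered by Theorem \ref{seaweed}. So we may assume that the carrier is upper triangular, and write
$$r=b\beta_0+x\wedge e_{12}+y\wedge e_{23}+z\wedge e_{13}+u\,e_{12}\wedge e_{23}+v\,e_{12}\wedge e_{13}+w\,e_{23}\wedge e_{13}$$
with $x,y,z$ diagonal and traceless. The subgroup $\nu(\ep)=\diag(\ep,1,\ep^{-1})$ contracts $r$ to $b\beta_0$. If $b\ne0$, then by Lemma \ref{slice} $r$ is conjugate to $b\beta_0+a$, where $\nu$ both fixes $a$ and contracts it to $0$. So $r$ is conjugate to $b\beta_0$, which lies in $\mathcal S\subset\overline\M$.

Let $b=0$, and put $\alpha_3=\alpha_1+\alpha_2$. The equation $\CYB(r)=0$ becomes
\begin{gather}
x\wedge y=0,\qquad \alpha_2(x)y=\alpha_1(y)x,\label{e1}\\
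\alpha_3(x)z=(\alpha_1(z)-u)x,\qquad \alpha_3(y)z=(\alpha_2(z)-u)y,\label{e2}\\
u(u-\alpha_3(z))=w(\alpha_2+\alpha_3)(x)-v(\alpha_1+\alpha_3)(y).\label{e3}
\end{gather}
If $x$ and $y$ are both non-zero, then \eqref{e1} makes both of them multiples of $e_{11}-e_{33}$. The diagram automorphism exchanges the roles of $x$ and $y$. Conjugation by $\exp(ke_{23})$ fixes $x$ and $y$ and replaces $z$ by $z-kx$. There are thus three cases.

\begin{enumerate}
\item[(i)] Suppose $x=y=0$. The solutions form the two vector spaces $u=0$ and $u=\alpha_3(z)$, and it suffices to treat a dense subset of each. When $z$ is regular, conjugation by elements $\exp(ke_{12})$ and $\exp(k'e_{23})$ removes $v$ and $w$. After permuting the basis in the first space, we are left with
$$z\wedge e_{12}\qquad\text{and}\qquad z\wedge e_{13}+\alpha_3(z)\,e_{12}\wedge e_{23}.$$
As $\rho$ runs over $\C\gamma+\C\beta_0$, these are exactly the elements $(\ad e)\rho$ for $e=e_{12}$ and $e=e_{13}$ respectively; compare \cite[\S4]{GG2}. In both cases $(\ad e)^2\rho=0$. Hence $(\ad e)\rho=\lim_{\ep\to0}\ep\exp(\ep^{-1}\ad e)\rho$ is a boundary solution.

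\item[(ii)] Suppose $x\ne0$ and $\alpha_3(x)=0$. Then $y=0$, and we may arrange that $\alpha_1(z)=0$. By \eqref{e2} and \eqref{e3}, $u=w=0$. Every element
$$x\wedge e_{12}+z\wedge e_{13}+v\,e_{12}\wedge e_{13},\qquad \alpha_3(x)=\alpha_1(z)=0,$$
is an $r$-matrix. When $x,z\neq0$, its carrier is spanned by $e_{12}$, $e_{13}$ and the Cartan subalgebra, and so is an intersection of two Borel subalgebras. Theorem \ref{seaweed} applies to these elements, and the others are limits of them.

\item[(iii)] Suppose $\alpha_3(x)\ne0$. By \eqref{e2}, $z$ is a multiple of $x$. We may therefore arrange that $z=0$, and then $u=0$. Conjugation by a suitable $\exp(ke_{13})$ makes $v=0$, and \eqref{e3} becomes $w(\alpha_2+\alpha_3)(x)=0$. If $y\ne0$, then $w=0$ and $r$ is conjugate under $H$ to $r(\mathfrak b^{(0)})$. If $y=w=0$, then $r=x\wedge e_{12}$, which was treated in (i). If $y=0$ and $w\neq0$, then $x$ is a multiple of $e_{11}-e_{22}$. The diagram automorphism followed by an element of $H$ then carries $r$ to $r'(\mathfrak q_{0,1,-1})$.\qedhere
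\end{enumerate}
\end{proof}

\begin{rem}
This settles the cases left undecided in the list of $R$-matrices in \cite[\S4]{GG2}. The matrices displayed there as $R(\mathfrak q_{a,b,c})$, $R'(\mathfrak q_{1,1,-2})$ and $R(\mathfrak b^{(1)})$ equal $\exp(tr)$ with $r$ as in case (i). Such an $r$ has weights at least $2$ for $\nu$, while $\g\ts\g$ has weights at most $4$. So $\exp(tr)=I+tr+t^2r^2/2=\E(tr)$, and these are boundary $R$-matrices. The matrices $R(\mathfrak b^{(0)})$ and $R'(\mathfrak q_{0,1,-1})$ are not boundary $R$-matrices for any $t\ne0$. Indeed, in each of these families all members with $t\ne0$ are conjugate under $H$. If one of them were a boundary $R$-matrix, the family would be a boundary quantization, contrary to Theorem \ref{three}.
\end{rem}

\end{document}
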